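\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newenvironment{statement}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{aside}[1]{\par\medskip\noindent\textit{#1.}\ }{\par\medskip}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\title{Transition rates and the index of a quantum dynamical semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Completely positive semigroups, $E_0$-semigroups, index, minimal dilations, unbounded generators}

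\begin{document}

\begin{abstract}
The index of an arbitrary semigroup of completely positive maps of $\B(H)$, and of its minimal dilations, is computed as the rank of a form of transition rates between pure states. The states must be stable and satisfy a Dini condition, and such states exist exactly when the semigroup has a unit. Both requirements are shown to be optimal.
\end{abstract}

\maketitle

\section*{Introduction}

Arveson \cite{A97} defined an index $d_*(P)$ for every CP semigroup $P$ on $\B(H)$, and proved for unital $P$ that it equals the index of the minimal dilation $\alpha$. To evaluate either index from its definition one must first find all the units. He did this for bounded generators in \cite{A99}, and left the unbounded case open. We compute the index with no hypothesis on the generator.

Suppose first that $P$ is contractive. Call a unit vector $\xi$, with vector state $\omega_\xi$ and rank one projection $\xi\xi^*$, \emph{regular} if
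\[
\liminf_{t\to0+}\frac{1-\omega_\xi(P_t(\xi\xi^*))}{t}<\infty
\qquad\text{and}\qquad
\int_0^1\|\omega_\xi\circ P_t-\omega_\xi\|\,\frac{dt}{t^{3/2}}<\infty .
\]
Then $P$ has a unit if and only if it has a regular vector (Theorem 2.3). In that case the limit
\[
\kappa(f,f)=\lim_{t\to0+}\frac1t\sum_{i,j}\ip{P_t(\eta_j\eta_i^*)\xi_i}{\xi_j}
\]
exists for every finite sum $f=\sum\xi_i\eta_i^*$ of trace zero with regular $\xi_i$, and
\[
d_*(\alpha)=d_*(P)=\rank\kappa
\]
(Theorems 3.1 and 4.3). Thus the index of any contractive solution of a Lindblad equation with unbounded coefficients is the number of independent jump operators (Corollary 3.4). A change of norm reduces every CP semigroup to a contractive one. So the index theorem and the addition formula of \cite{A97} hold with no assumption on $P_t(\one)$ (Theorem 4.3, Corollary 4.4).

The first condition on $\xi$ is Kolmogorov's definition of a stable state of a Markov chain, and one would expect it to be enough. It is not. There is an $E_0$-semigroup without units which has a pure state with survival probability $1-o(t)$, and the integral above gives the exact threshold (Theorem 5.1).

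For contractive $P$ the equality $d_*(\alpha)=d_*(P)$ follows from the work of Bhat and Mukherjee \cite{BM}. The closest earlier formulas for the index, besides \cite{A99}, are those of Powers and Price \cite{PP} for spatial $E_0$-semigroups and of Powers \cite{P03} for CP-flows. Both start from a given intertwining semigroup of isometries. Other special classes with unbounded generators are treated in \cite{GS,Mar}.

\section{The Choi form of a CP semigroup}

Hilbert spaces are separable, inner products are linear in the first variable, and $\xi\eta^*$ is the operator $\zeta\mapsto\ip\zeta\eta\xi$. The symbols $O$ and $o$ refer to $t\to0+$. A \textbf{CP semigroup} is a semigroup $P=\{P_t:t\ge0\}$ of normal completely positive maps of $\B(H)$, with $P_0$ the identity, such that all the functions $t\mapsto\ip{P_t(x)\xi}\eta$ are continuous. The predual maps $P_{t*}$ form a weakly, hence strongly, continuous semigroup on the trace class. In particular $\|P_t\|\le Me^{ct}$ for some $M$ and $c$.

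We recall what is needed from \cite[\S\S1--2]{A97}, replacing each operator there by its adjoint. Let $\A(t)=\A_P(t)$ be the set of $A\in\B(H)$ such that $x\mapsto kP_t(x)-A^*xA$ is completely positive for some $k\geq 0$, and let $\|A\|_t^2$ be the least such $k$. Then $\A(t)$ is a Hilbert space, $\A(0)=\C\one$, and $\|A\|\le\|P_t\|^{1/2}\|A\|_t$. The orthonormal bases of $\A(t)$ are precisely the $\ell^2$-independent families $(A_k)$ for which
\[
P_t(x)=\sum_kA_k^*xA_k,\qquad x\in\B(H). \tag{1.1}
\]
By \cite[Theorem 1.12]{A97},
\[
\|AB\|_{s+t}\le\|A\|_s\|B\|_t . \tag{1.2}
\]

A \textbf{unit} is a strongly continuous semigroup $S$ with $S_t\in\A(t)$ and $\|S_t\|_t\le e^{kt}$ for some $k$. We write $K_S$ for its generator and $\U_P$ for the set of units. We call $S$ \textbf{subordinate} if one can take $k=0$; every unit has a subordinate \textbf{rescaling} $e^{ct}S_t$. The covariance function is defined by
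\[
e^{tc(S,T)}=\lim\prod_k\ip{S_{t_k-t_{k-1}}}{T_{t_k-t_{k-1}}}_{t_k-t_{k-1}}, \tag{1.3}
\]
the limit being over the partitions of $[0,t]$ \cite[Theorem 2.6]{A97}. Notice that if $\ip{S_t}{T_t}_t=1+ct+o(t)$, then $c(S,T)=c$. For subordinate units, \cite[Lemma 2.14]{A97} gives
\[
|e^{tc(S,T)}-\ip{S_t}{T_t}_t|^2\le(1-\|S_t\|_t^2)(1-\|T_t\|_t^2). \tag{1.4}
\]
The Hilbert space $H_P$ is spanned by the formal differences $[S-S']$ of units, with
\[
\ip{[S-S']}{[T-T']}=c(S,T)-c(S,T')-c(S',T)+c(S',T'). \tag{1.5}
\]
These vectors are unchanged when the units are rescaled. The \textbf{index} $d_*(P)$ is $\dim H_P$ if $\U_P\ne\emptyset$, and $2^{\aleph_0}$ otherwise.

The \textbf{Choi form} of $P_t$ is the positive sesquilinear form on the finite rank operators given by
\[
C_t(f,g)=\sum_k\tr(A_kf)\,\overline{\tr(A_kg)},\qquad
C_t(\xi\eta^*,\xi'\eta'^*)=\ip{P_t(\eta'\eta^*)\xi}{\xi'}. \tag{1.6}
\]
A finite rank operator $g=\sum_i\xi_i\eta_i^*$ determines the element $A_t^g=\sum_k\overline{\tr(A_kg)}A_k$ of $\A(t)$. It satisfies
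\[
A^g_t\zeta=\sum_iP_{t*}(\zeta\xi_i^*)\eta_i,\qquad
\ip A{A_t^g}_t=\tr(Ag),\qquad \|A_t^g\|_t^2=C_t(g,g) \tag{1.7}
\]
for $\zeta\in H$ and $A\in\A(t)$. We will construct units as limits of powers of such operators, with the help of the following observation.

\begin{statement}{Lemma 1.8}
Let $A_i\in\A(t_i)$ be a net with $t_i\to t$ and $\limsup\|A_i\|_{t_i}\le r<\infty$. If $A_i\to A$ weakly, then $A_i\to A$ strongly, $A\in\A(t)$, and $\|A\|_t\le r$. If $t=0$ and $\ip{A_i\xi}\xi\to1$ for a single unit vector $\xi$, then $A_i\to\one$ strongly.
\end{statement}

\begin{proof}
For a finite rank projection $q$ we have $qA_i\zeta\to qA\zeta$ in norm, and
\[
\limsup_i\|(\one-q)A_i\zeta\|^2\le r^2\ip{P_t(\one-q)\zeta}\zeta .
\]
The right side tends to $0$ as $q\uparrow\one$, so the convergence is strong. Hence $x\mapsto r^2P_t(x)-A^*xA$ is completely positive. In the last assertion the net is eventually bounded, and each weak limit point belongs to $\A(0)=\C\one$ and so equals $\one$.
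\end{proof}

\section{Regular vectors and the existence of units}

In this section and the next, $P$ is contractive. We show that a single regular vector produces a unit, and that the regular vectors then fill out a dense linear subspace. For a unit vector $\xi$ put
\[
p_\xi(t)=\ip{P_t(\xi\xi^*)\xi}\xi,\qquad m_\xi(t)=\|P_{t*}(\xi\xi^*)-\xi\xi^*\|_1 .
\]
The function $m_\xi$ is continuous and subadditive, and $0\le1-p_\xi\le m_\xi$.

\begin{statement}{Definition 2.1}
A unit vector $\xi$ is \textbf{stable} if $\liminf_{t\to0+}(1-p_\xi(t))/t<\infty$. It is \textbf{regular} if it is stable and
\[
\int_0^1m_\xi(t)\,t^{-3/2}\,dt<\infty. \tag{2.2}
\]
The set $\D_P$ consists of $0$ and the scalar multiples of regular vectors. Its subset $\D^1_P$ consists of $0$ and the multiples of those $\xi$ for which $m_\xi(t)=O(t)$.
\end{statement}

For a unit $T$ we write
\[
\I_T=\Big\{\xi\in H:\int_0^1\|T_t\xi-\xi\|\,t^{-3/2}\,dt<\infty\Big\}.
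\]
This is the real interpolation space $(H,\dom K_T)_{1/2,1}$ \cite{BB}. Recall that, $H$ being reflexive, $\dom K_T$ is the set of $\xi$ with $\|T_t\xi-\xi\|=O(t)$. Neither space changes when $T$ is rescaled.

\begin{statement}{Theorem 2.3}
A contractive CP semigroup $P$ has a unit if and only if $\D_P\ne\{0\}$. For every unit $T$ we have $\D_P=\I_T$ and $\D_P^1=\dom K_T$.
\end{statement}

The proof rests on three lemmas, for which we make some preparations. Let $\phi\ge0$ be continuous and subadditive, and put $\bar\phi(t)=t^{-1}\int_0^t\phi$. If $t_k=2^ks$ with $s>0$, $k\in\mathbb Z$, and if $a\ge0$, then
\[
\phi(t)\le2\bar\phi(t),\qquad
\sum_{t_k\le\tau}\bar\phi(t_k)\,t_k^{-a}\le2\int_0^\tau\phi(r)\,r^{-1-a}\,dr. \tag{2.4}
\]
The first inequality is the average of $\phi(t)\le\phi(r)+\phi(t-r)$ over $r$. The second follows from $\sum_{t_k\ge r}t_k^{-1-a}\le2r^{-1-a}$.

A subordinate unit $T$ consists of contractions. So we may define a lower semicontinuous seminorm $N$ on $H$, with values in $[0,\infty]$, by
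\[
N(\xi)^2=\sup_{t>0}\frac{2\re\ip{\xi-T_t\xi}\xi}t
=\sup_{t>0}\frac{\|T_t\xi-\xi\|^2+(\|\xi\|^2-\|T_t\xi\|^2)}t. \tag{2.5}
\]
Clearly
\[
N(\xi)^2\le2\|\xi\|\,\|K_T\xi\|,\qquad\xi\in\dom K_T. \tag{2.6}
\]
The operator $P_{t*}(\xi\xi^*)-(T_t\xi)(T_t\xi)^*$ is positive and has trace at most $tN(\xi)^2$. For a unit vector $\xi$ it follows that
\[
1-p_\xi(t)\le1-|\ip{T_t\xi}\xi|^2\le tN(\xi)^2,\qquad
m_\xi(t)\le2\|T_t\xi-\xi\|+tN(\xi)^2. \tag{2.7}
\]
The first lemma is a standard interpolation argument.

\begin{statement}{Lemma 2.8}
If $T$ is subordinate and $\xi\in\I_T$, there are $\xi_k\in\dom K_T$ with $\|\xi-\xi_k\|+N(\xi-\xi_k)\to0$. In particular $N(\xi)<\infty$ and $\|T_t\xi-\xi\|=o(\sqrt t)$.
\end{statement}

\begin{proof}
Put $\phi(t)=\|T_t\xi-\xi\|$, $r_k=2^{-k}$ and $\xi_k=r_k^{-1}\int_0^{r_k}T_t\xi\,dt$. Then $\|\xi_k-\xi\|\le\bar\phi(r_k)$ and $\|K_T\xi_k\|=\phi(r_k)/r_k\le2\bar\phi(r_k)/r_k$. Since $\bar\phi(r_{k+1})\le2\bar\phi(r_k)$, (2.6) gives
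\[
N(\xi_{k+1}-\xi_k)\le8\,\bar\phi(r_k)\,r_k^{-1/2}.
\]
This is summable by (2.4), so $N(\xi-\xi_k)\to0$ by lower semicontinuity. Finally $\phi(t)\le\sqrt t\,N(\xi-\xi_k)+t\|K_T\xi_k\|$ for every $k$.
\end{proof}

\begin{statement}{Lemma 2.9}
The spaces $\I_T$ and $\dom K_T$ are the same for all units $T$.
\end{statement}

\begin{proof}
Let $S$ and $T$ be subordinate. For a unit vector $\zeta\in\dom K_T$ we have $\|T_t\|_t\ge\|T_t\zeta\|\geq 1-O(t)$, and similarly for $S$. So (1.4) gives $\ip{S_t}{T_t}_t=1+O(t)$. For small $t$ write $S_t=z_tT_t+R_t$, with $R_t$ orthogonal to $T_t$ in $\A(t)$. Then $z_t=1+O(t)$ and $\|R_t\|_t^2=O(t)$. Applying (1.1) with $x=\one$ to a basis which contains $T_t/\|T_t\|_t$ and (if $R_t\neq0$) $R_t/\|R_t\|_t$, we obtain
\[
\|R_t\xi\|^2\le\|R_t\|_t^2\,(\|\xi\|^2-\|T_t\xi\|^2)\le t\,\|R_t\|_t^2\,N(\xi)^2 .
\]
By Lemma 2.8, $\|S_t\xi-T_t\xi\|=O(t)$ for $\xi\in\I_T$. Hence $\I_T\subseteq\I_S$ and $\dom K_T\subseteq\dom K_S$. The reverse inclusions follow by symmetry.
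\end{proof}

\begin{statement}{Lemma 2.10}
If $\xi$ is regular, there are a subordinate unit $S$ and constants $C,\tau>0$ such that
\[
\|S_t\xi-\xi\|\le Ct+4\int_0^tm_\xi(r)\,\frac{dr}r,\qquad0<t\le\tau. \tag{2.11}
\]
\end{statement}

\begin{proof}
Write $m=m_\xi$ and $q=\xi\xi^*$, and for an operator $B$ put $\delta(B)=|1-\ip{B\xi}\xi|$. We claim that $\|B\|_t\le1$ implies
\[
\|B\xi-\xi\|\le m(t)+4\delta(B),\qquad
\sqrt{\delta(B^2)}\le\sqrt{2\delta(B)}+\tfrac12\big(m(t)+3\delta(B)\big). \tag{2.12}
\]
Let $\beta=\ip{B\xi}\xi$ and $\delta=\delta(B)$. The operator $\sigma=P_{t*}(q)-BqB^*$ is positive, with trace at most $1-|\beta|^2\le2\delta$. Moreover
\[
\bar\beta\,(\one-q)B\xi=(\one-q)(P_{t*}(q)-q)\xi-(\one-q)\sigma\xi .
\]
As $B$ is a contraction and $1-|\beta|\le\delta$, we get $\|(\one-q)B\xi\|\le m(t)+3\delta$. This proves the first inequality. Next, $\|(\one-q)B^*\xi\|^2\le1-|\beta|^2\le2\delta$ and
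\[
\ip{B^2\xi}\xi=\beta^2+\ip{(\one-q)B\xi}{(\one-q)B^*\xi}.
\]
Hence $\delta(B^2)\le2\delta+\sqrt{2\delta}\,(m(t)+3\delta)$, which implies the second.

By stability there are a constant $M\geq0$ and a sequence $s_j\downarrow0$ with $1-p_\xi(s_j)\le M^2s_j$. By (2.2) we can choose $\tau>0$ so that
\[
4\int_0^\tau m(r)r^{-3/2}\,dr+8(M+1)^2\sqrt\tau\le1 .
\]
Fix $s=s_j$ and let $B=B_j=A_s^q$. By (1.7), $\|B\|_s^2=\ip{B\xi}\xi=p_\xi(s)$. Thus $\|B^n\|_{ns}\le1$ for all $n$, by (1.2). Put $t_k=2^ks$ and $y_k=(\delta(B^{2^k})/t_k)^{1/2}$ for $k\geq0$. Then $y_0\le M$, and (2.12) gives
\[
y_{k+1}\le y_k+m(t_k)t_k^{-1/2}+2y_k^2t_k^{1/2}.
\]
Now $\sum_{t_k\le\tau}t_k^{1/2}\le4\sqrt\tau$. By induction, using (2.4) and the choice of $\tau$, we find that $y_k\le M+1$ whenever $t_k\le\tau$.

Suppose $ns\le t\le\tau$. Expand $n$ in base $2$, and use the first part of (2.12) together with (2.4):
\[
\|B^n\xi-\xi\|\le\sum_{t_k\le t}\big(m(t_k)+4(M+1)^2t_k\big)
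\le4\int_0^tm(r)\frac{dr}r+8(M+1)^2t .
\]
This bound is independent of $j$.

Let $S_t$ be the weak limit of $B_j^{\lfloor t/s_j\rfloor}$ along a fixed free ultrafilter. By Lemma 1.8 the limit is strong, $\|S_t\|_t\le1$, and $B_j\to\one$ strongly. Since $\lfloor(t+t')/s_j\rfloor-\lfloor t/s_j\rfloor-\lfloor t'/s_j\rfloor$ is $0$ or $1$, $S$ is a semigroup. It satisfies (2.11). In particular $S_t\xi\to\xi$, so $S_t\to\one$ strongly by Lemma 1.8 again.
\end{proof}

\begin{proof}[Proof of Theorem 2.3]
If $T$ is a subordinate unit, then Lemma 2.8 and (2.7) give $\I_T\subseteq\D_P$ and $\dom K_T\subseteq\D_P^1$. Conversely, let $\xi$ be regular and let $S$ be the unit of Lemma 2.10. Since
\[
\int_0^\tau t^{-3/2}\int_0^tm_\xi(r)\frac{dr}r\,dt\le2\int_0^\tau m_\xi(r)r^{-3/2}\,dr,
\]
we have $\xi\in\I_S$. If $m_\xi(t)=O(t)$, then (2.11) shows that $\xi\in\dom K_S$. Lemma 2.9 completes the proof.
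\end{proof}

\section{The rate form}

We now calculate the index of a contractive CP semigroup $P$. If $\D_P=\{0\}$, then $d_*(P)=2^{\aleph_0}$ by Theorem 2.3. Otherwise let $\F$ and $\F^1$ be the spaces of finite rank operators with range in $\D_P$ and $\D_P^1$ respectively, and let $\F_0$, $\F_0^1$ be their subspaces of trace zero. The \textbf{rank} of a positive form is the dimension of the Hilbert space obtained from it by separation and completion.

\begin{statement}{Theorem 3.1}
Let $P$ be a contractive CP semigroup with $\D_P\ne\{0\}$. Then the \textbf{rate form}
\[
\kappa(f,g)=\lim_{t\to0+}t^{-1}C_t(f,g),\qquad f,g\in\F_0, \tag{3.2}
\]
exists, and
\[
d_*(P)=\rank\kappa .
\]
More precisely, $\F_0^1$ is dense in the Hilbert space $\N_0$ of $\kappa$, and there is an antiunitary operator $J:\N_0\to H_P$ such that
\[
\tr\big((K_S-K_{S'})f\big)=\ip{[S-S']}{Jf},\qquad S,S'\in\U_P,\ f\in\F_0^1. \tag{3.3}
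\]
For each unit $S'$, the map $S\mapsto[S-S']$ sends $\U_P$ onto $H_P$. Two units have the same image if and only if one is a rescaling of the other.
\end{statement}

\begin{aside}{Remark}
For orthogonal unit vectors $\xi\in\D_P$ and $\eta\in H$, the number $\kappa(\xi\eta^*,\xi\eta^*)$ is the rate of transition from $\xi$ to $\eta$. Thus $\kappa$ plays the part of the off-diagonal entries of the $Q$-matrix of a Markov chain. Units and dilations enter neither its definition nor that of its domain.
\end{aside}

Before giving the proof we state a consequence, which extends the formula of \cite[Theorem 2.3]{A99} to unbounded coefficients. The operators $L_j$ need not be closable, and $P$ need not be the minimal solution of (3.5); see \cite{Hol,SHW} for these phenomena.

\begin{statement}{Corollary 3.4}
Let $K$ generate a contraction semigroup on $H$, and let $L_1,L_2,\dots$ be linear maps from $\dom K$ to $H$ with $\sum_j\|L_j\xi\|^2\le-2\re\ip{K\xi}\xi$. Let $P$ be any contractive CP semigroup such that
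\[
\frac d{dt}\Big|_{t=0}\ip{P_t(x)\xi}\xi=\ip{xK\xi}\xi+\ip{x\xi}{K\xi}+\sum_j\ip{xL_j\xi}{L_j\xi} \tag{3.5}
\]
for all $\xi\in\dom K$ and all $x$ of finite rank. Then $d_*(P)$ is the dimension of the vector space $\operatorname{span}\{\one,L_1,L_2,\dots\}/\C\one$.
\end{statement}

To prove the theorem, fix a subordinate unit $T$, with seminorm $N$ as in (2.5). The map $G_t(\rho)=P_{t*}(\rho)-T_t\rho T_t^*$ is completely positive. Put
\[
\sigma_t(\xi,\xi')=t^{-1}G_t(\xi\xi'^*),\qquad\sigma_t(\xi)=\sigma_t(\xi,\xi).
\]
We have $\tr\sigma_t(\xi)\le N(\xi)^2$. A Kraus decomposition of $G_t$ and the Schwarz inequality then give
\[
\|\sigma_t(\xi,\xi')\|_1\le N(\xi)N(\xi') \tag{3.6}
\]
for $\xi,\xi'\in\D_P$. The next argument is modelled on Kolmogorov's proof that transition rates exist \cite{Chung}.

\begin{statement}{Lemma 3.7}
For $\xi,\xi'\in\dom K_T$, the operators $\sigma_t(\xi,\xi')$ converge strongly as $t\to0+$.
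\end{statement}

\begin{proof}
By polarization we may take $\xi'=\xi$. Fix $0<s<t$, and put $Y(r)=P_{(t-r)*}\big((T_r\xi)(T_r\xi)^*\big)$ for $0\le r\le t$. Then
\[
Y(r)-Y(r+s)=sP_{(t-s-r)*}(\sigma_s(T_r\xi))\ge0 .
\]
So $Y$ is decreasing, and integration yields
\[
\int_0^{t-s}P_{(t-s-r)*}(\sigma_s(T_r\xi))\,dr=\frac1s\int_0^sY-\frac1s\int_{t-s}^tY\le Y(0)-Y(t)=t\sigma_t(\xi).
\]
By (2.6), $N(T_r\xi-\xi)^2\le4r\|K_T\xi\|^2$. Hence by (3.6) the quantity
\[
\epsilon(t)=\sup\{\|\sigma_s(T_r\xi)-\sigma_s(\xi)\|_1:\ s>0,\ 0\le r\le t\}
\]
tends to $0$ with $t$. Let $0\le x\le\one$ and $y=t^{-1}\int_0^tP_r(x)\,dr$. The integral inequality implies
\[
\tr(\sigma_t(\xi)x)\ge\tr(\sigma_s(\xi)y)-\epsilon(t)-(s/t)N(\xi)^2 .
\]

Let $\sigma$ be a weak operator limit point of $\sigma_s(\xi)$ as $s\to0+$. By Fatou's lemma, $\rho\mapsto\tr(\rho y)$ is weakly lower semicontinuous on positive operators, for each fixed $y\geq0$. So $\sigma$ is of trace class, and
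\[
\tr(\sigma_t(\xi)x)\ge\tr(\sigma y)-\epsilon(t)\ge\tr(\sigma x)-\epsilon'(t),
\]
where $\epsilon'(t)=\epsilon(t)+\sup_{r\le t}\|P_{r*}(\sigma)-\sigma\|_1\to0$. In particular
\[
\sigma_t(\xi)-\sigma+\epsilon'(t)\one\ge0 .
\]
Thus every weak limit point dominates every other one, and $\sigma_t(\xi)\to\sigma$ weakly. The operators in the last display are positive, bounded, and tend weakly to $0$. Therefore they tend strongly to $0$.
\end{proof}

Consider the positive forms
\[
\gamma_t(f,g)=t^{-1}\big(C_t(f,g)-\tr(T_tf)\overline{\tr(T_tg)}\big),\qquad
\gamma_t(\xi\eta^*,\xi'\eta'^*)=\ip{\sigma_t(\xi,\xi')\eta'}\eta .
\]
They converge on $\F^1$ by Lemma 3.7. By (3.6) and Lemma 2.8 they converge on all of $\F$, to a form $\gamma$. We write $\N$ for the Hilbert space of $\gamma$, and $\gamma$, $|\cdot|$ for its inner product and norm. Thus $|\xi\eta^*|\le N(\xi)\|\eta\|$.

For $f\in\F_0$, Lemma 2.8 gives $\tr(T_tf)=\tr((T_t-\one)f)=o(\sqrt t)$. So the limit (3.2) exists and is the restriction of $\gamma$ to $\F_0$, and $\N_0\subseteq\N$. Fix $g_0\in\F^1$ with trace $1$. For $f\in\F_0$, Lemma 2.8 provides $f_k\in\F^1$ with $|f_k-f|\to0$ and $\tr f_k\to0$. The operators $f_k-(\tr f_k)g_0$ show that $\F_0^1$ is dense in $\N_0$.

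Each $z\in\N$ defines an operator $\Lambda_z:\dom K_T\to H$, conjugate linear in $z$, by $\ip{\Lambda_z\xi}\eta=\gamma(\xi\eta^*,z)$. We have
\[
\tr(\Lambda_zf)=\gamma(f,z)\quad(f\in\F^1),\qquad\|\Lambda_z\xi\|^2\le2|z|^2\|\xi\|\,\|K_T\xi\|. \tag{3.8}
\]
Hence $\|\Lambda_z(\lambda-K_T)^{-1}\|\le2|z|\lambda^{-1/2}$. For large $\lambda$, therefore, $\lambda-K_T-\Lambda_z$ maps $\dom K_T$ onto $H$ and has a bounded inverse.

We can now produce enough units. The use of (1.7) to extract a generator on $H$ comes from the theory of standard forms; see \cite{Dav,AB} and the references there.

\begin{statement}{Lemma 3.9}
Let $g\in\F^1$ have trace $1$. Then $K_T+\Lambda_g$ generates a unit $S^g$ with $\|S_t^g\|_t^2\le e^{t|g|^2}$, and
\[
c(S,S^g)=\tr\big((K_S-K_T)g\big),\qquad S\in\U_P. \tag{3.10}
\]
\end{statement}

\begin{proof}
Write $g=\sum\xi_i\eta_i^*$ with $\xi_i\in\dom K_T$. By (1.7),
\[
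A_t^g\zeta=\overline{\tr(T_tg)}\,T_t\zeta+t\sum_i\sigma_t(\zeta,\xi_i)\eta_i. \tag{3.11}
\]
For small $t$ put $F_t=A_t^g/\overline{\tr(T_tg)}$. Then $\|F_t\|^2\le\|F_t\|_t^2=1+t|g|^2+o(t)$. By Lemma 3.7, $t^{-1}(F_t\zeta-\zeta)\to(K_T+\Lambda_g)\zeta$ in norm for $\zeta\in\dom K_T$. Together with the range condition just noted, these are the hypotheses of Chernoff's product formula \cite[\S III.5]{EN}. So $K_T+\Lambda_g$ generates a strongly continuous semigroup $S^g$, and $F_{t/n}^n\to S_t^g$ strongly. The bound on $\|S_t^g\|_t$ follows from (1.2) and Lemma 1.8.

Let $S$ be any unit. Since $\dom K_S=\dom K_T$, (1.7) gives
\[
\ip{S_t}{F_t}_t=\frac{\tr(S_tg)}{\tr(T_tg)}=1+t\tr\big((K_S-K_T)g\big)+o(t).
\]
In particular $\|S_t-F_t\|_t^2=O(t)$. For $S=S^g$ the right side is $1+t|g|^2+o(t)$, so that
\[
\|S_t^g-F_t\|_t^2=o(t),\qquad\ip{F_t}{S_t^g-F_t}_t=o(t).
\]
It follows that
\[
\ip{S_t}{S_t^g}_t-\ip{S_t}{F_t}_t=\ip{S_t-F_t}{S_t^g-F_t}_t+\ip{F_t}{S_t^g-F_t}_t=o(t),
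\]
and (1.3) gives (3.10).
\end{proof}

\begin{proof}[Proof of Theorem 3.1]
For $f\in\F_0^1$ put $Jf=[S^{g_0+f}-S^{g_0}]$. Formula (3.3) is immediate from (1.5) and (3.10). In particular
\[
\ip{Jf'}{Jf}=\tr(\Lambda_{f'}f)=\kappa(f,f').
\]
So $J$ extends to a conjugate linear isometry of $\N_0$ into $H_P$.

Let $w\in\N_0$ and $z=g_0+w$. Choose $g_n\in g_0+\F_0^1$ with $|g_n-z|\to0$. By (3.8), $K_T+\Lambda_{g_n}\to K_T+\Lambda_z$ pointwise on $\dom K_T$, and the semigroups $S^{g_n}$ have a common exponential bound. By the Trotter--Kato theorem \cite[\S III.4]{EN}, $K_T+\Lambda_z$ generates a semigroup $S^z$ and $S_t^{g_n}\to S_t^z$ strongly. Lemma 1.8 gives $\|S_t^z\|_t^2\le e^{t|z|^2}$. Thus $S^z$ is a unit and $c(S^z,S^z)\le|z|^2$. By (3.10), $c(S^z,S^{g_n})=\gamma(g_n,z)$ and $c(S^{g_n},S^{g_n})=|g_n|^2$. Hence $\|[S^z-S^{g_n}]\|\le|z-g_n|\to0$, and we conclude that
\[
[S^{g_0+w}-S^{g_0}]=Jw,\qquad w\in\N_0 .
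\]

Now let $S$ be an arbitrary unit. By (3.3), the functional $f\mapsto\tr((K_S-K_{S^{g_0}})f)$ on $\F_0^1$ is bounded for the norm of $\N_0$. So it equals $\gamma(f,w)=\tr(\Lambda_wf)$ for some $w\in\N_0$. The functional $f\mapsto\tr((K_S-K_{S^{g_0+w}})f)$ on $\F^1$ then vanishes on the kernel of the trace, and is therefore a multiple of the trace. This means that the two generators differ by a scalar. Thus every unit is a rescaling of some $S^{g_0+w}$. It follows that $J$ is onto, and the remaining assertions follow as well.
\end{proof}

\begin{proof}[Proof of Corollary 3.4]
Let $\xi\in\dom K$ be a unit vector and put $g=\xi\xi^*$. By (3.5) and uniform boundedness, $\|P_{t*}(g)-g\|=O(t)$. The operator $P_{t*}(g)-g$ has at most one negative eigenvalue and has trace $\le0$, so its trace norm is at most twice its norm. Thus $\dom K\subseteq\D_P^1$, and Theorem 3.1 applies.

By (3.11), the derivative $K'\zeta$ of $A_t^g\zeta$ at $t=0$ exists for $\zeta\in\D_P^1$, and $K'$ differs from the generator of $S^g$ by a scalar. For $\zeta\in\dom K$, (1.7) and the polarized form of (3.5) give
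\[
K'\zeta=K\zeta+\ip\xi{K\xi}\zeta+\sum_j\ip\xi{L_j\xi}L_j\zeta .
\]
The last sum satisfies a bound of the form (3.8). So for large $\lambda$, the operator $\lambda-K'$ maps $\dom K$ onto $H$. It is also injective on $\D_P^1$, whence $\dom K=\D_P^1$.

Now (3.5) gives $\kappa(f,f)=\sum_j|\tr(L_jf)|^2$ on $\F_0^1$. So $\rank\kappa$ is the dimension of the span of the functionals $f\mapsto\tr(L_jf)$ on $\F_0^1$. A linear combination of the $L_j$ gives the zero functional exactly when it is a scalar.
\end{proof}

\section{Dilations of arbitrary CP semigroups}

We now drop all assumptions on $\|P_t\|$. A compression of an endomorphism is contractive, so the notion of dilation must allow a change of norm.

\begin{statement}{Definition 4.1}
A \textbf{dilation} of a CP semigroup $P$ is a CP semigroup $\alpha$ of $*$-endomorphisms of some $\B(\tilde H)$, not necessarily unital, together with a bounded injective operator $W:H\to\tilde H$ and a real number $\lambda$, such that
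\[
W^*\alpha_t(x)W=e^{-\lambda t}P_t(W^*xW),\qquad x\in\B(\tilde H),\ t\ge0 .
\]
Let $p_0$ be the projection onto $H_0=\overline{WH}$. The dilation is \textbf{minimal} if no proper closed subspace of $\tilde H$ contains $H_0$ and is invariant under all the operators $\alpha_t(p_0xp_0)$.
\end{statement}

When $P$ and $\alpha$ are unital, $W$ is an isometry and $\lambda=0$, these are the notions used in \cite{A97}; see \cite[\S8.9]{Abook} for the equivalent forms of minimality. We will use Bhat's theorem that every contractive CP semigroup has a minimal dilation with $W$ isometric and $\lambda=0$ (\cite{B96,B01}; see also \cite[\S1]{Sh}). The following version of Doob's $h$-transform reduces the general case to the contractive one.

\begin{statement}{Proposition 4.2}
Let $P$ be a CP semigroup. Let $W:H\to H_0$ be a bounded injective operator with dense range, such that $P_t(W^*W)\le e^{\lambda t}W^*W$ for all $t$. Then
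\[
W^*Q_t(x)W=e^{-\lambda t}P_t(W^*xW)
\]
defines a contractive CP semigroup $Q$ on $\B(H_0)$. The relation $\tilde S_tW=WS_t$ defines a bijection of $\U_P$ onto $\U_Q$ which changes the covariance function only by an additive constant. Hence $d_*(P)=d_*(Q)$.

Such $W$ and $\lambda$ exist for every $P$, and every $P$ has a minimal dilation.
\end{statement}

\begin{proof}
Replacing $P_t$ by $e^{-\lambda t}P_t$ preserves the units and adds $\lambda$ to the covariance function. So assume $\lambda=0$. Let $(A_k)$ be an orthonormal basis of $\A_P(t)$. Since $\sum_k\|WA_k\xi\|^2\le\|W\xi\|^2$, there are operators $\tilde A_k$ on $H_0$ with $\tilde A_kW=WA_k$ and $\sum\tilde A_k^*\tilde A_k\le\one$. Then $Q_t(x)=\sum\tilde A_k^*x\tilde A_k$ satisfies the stated formula. Uniqueness, the semigroup law and continuity follow from that formula, because $W$ has dense range.

As $W$ is injective, the $\tilde A_k$ are $\ell^2$-independent. So $\tilde AW=WA$ defines a unitary $A\mapsto\tilde A$ of $\A_P(t)$ onto $\A_Q(t)$. These unitaries respect products. It remains to compare continuity at $t=0$ for corresponding semigroups $S$ and $\tilde S$ which satisfy the growth condition. Both are bounded near $0$. If $S_t\to\one$ strongly, then $\tilde S_t\to\one$ strongly on the dense subspace $WH$, and so everywhere. If $\tilde S_t\to\one$ strongly, then $S_t\to\one$ weakly because $W^*$ has dense range, and Lemma 1.8 applies.

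For the last assertion take $\lambda$ large and let $h=\int_0^\infty e^{-\lambda t}P_t(\one)\,dt$. This operator is positive and injective, and $P_t(h)\le e^{\lambda t}h$. Put $W=h^{1/2}$ and apply Bhat's theorem to $Q$.
\end{proof}

For any dilation of $P$, the operator $W:H\to H_0$ satisfies the hypothesis of Proposition 4.2 (take $x=\one$). The resulting semigroup $Q$ is the compression of $\alpha$ to $H_0$; in fact $p_0\alpha_t(x)p_0=Q_t(p_0xp_0)$ for all $x\in\B(\tilde H)$.

\begin{statement}{Theorem 4.3}
Let $P$ be an arbitrary CP semigroup and let $(\alpha,W,\lambda)$ be a dilation of $P$, with compression $Q$. Then $S_tW=W\theta(S)_t$ defines a surjection $\theta:\U_\alpha\to\U_P$. Both sets are empty if $Q$ has no regular vector. Otherwise $[S-S']\mapsto[\theta(S)-\theta(S')]$ is a coisometry of $H_\alpha$ onto $H_P$, which is unitary if and only if $\theta$ is injective.

If the dilation is minimal, then $\theta$ is injective and
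\[
d_*(\alpha)=d_*(P)=
\begin{cases}\rank\kappa_Q&\text{if }\D_Q\ne\{0\},\\ 2^{\aleph_0}&\text{if }\D_Q=\{0\}.\end{cases}
\]
\end{statement}

\begin{proof}
By Proposition 4.2 we may assume that $P=Q$ and that $W$ is the inclusion of $H$ in $\tilde H$. For $A\in\A_\alpha(t)$ we have
\[
p_0A^*(\one-p_0)Ap_0\le\|A\|_t^2\,p_0\alpha_t(\one-p_0)p_0=0 .
\]
So $A$ leaves $H$ invariant, and its restriction lies in $\A_P(t)$ with no larger norm. Thus restriction defines $\theta$. For $\xi\in H$ the functions $p_\xi$ and $m_\xi$ are the same for $P$ as for $\alpha$. Hence $\D_P=\D_\alpha\cap H$ and $\D^1_P=\D^1_\alpha\cap H$. By Theorem 2.3, $\alpha$ has units if and only if $P$ does, that is, if and only if $\D_P\neq\{0\}$. Assume that it does.

By (1.6), $\kappa_P$ is a restriction of $\kappa_\alpha$. So Theorem 3.1 gives a linear isometry $\iota:H_P\to H_\alpha$ with $\iota J_Pf=J_\alpha f$. Comparing (3.3) for $P$ and for $\alpha$, we obtain
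\[
\iota^*[S-S']=[\theta(S)-\theta(S')].
\]
Now $\theta$ commutes with rescaling. By the last part of Theorem 3.1, $\theta$ is onto because $\iota^*$ is onto, and $\theta$ is injective exactly when $\iota^*$ is.

Suppose the dilation is minimal and $\theta(S)=\theta(S')$. The closed subspace
\[
E=\{\zeta\in\tilde H:S_t\zeta=S'_t\zeta\text{ for all }t\ge0\}
\]
contains $H$. Units of $\alpha$ satisfy $S_t\alpha_t(x)=xS_t$ \cite[Remark 1.14]{A97}. So for $\zeta\in E$ and $x=p_0xp_0$,
\[
S_t\alpha_r(x)\zeta=
\begin{cases}\alpha_{r-t}(x)S_t\zeta,&t\le r,\\ S_{t-r}\,xS_r\zeta,&t\ge r.\end{cases}
\]
Since $xS_r\zeta\in H$, neither expression changes when $S$ is replaced by $S'$. Thus $E$ is invariant under every $\alpha_r(x)$. Hence $E=\tilde H$ and $S=S'$.
\end{proof}

\begin{statement}{Corollary 4.4}
For any two CP semigroups, $d_*(P\otimes P')=d_*(P)+d_*(P')$.
\end{statement}

\begin{proof}
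Take minimal dilations $\alpha$ and $\alpha'$. Then $\alpha\otimes\alpha'$ is a dilation of $P\otimes P'$. Arveson's addition theorem for product systems (\cite{A89}, \cite[\S3.7]{Abook}) says that the units of $\alpha\otimes\alpha'$ are the tensor products $S\otimes S'$ of units, and that $d_*(\alpha\otimes\alpha')=d_*(\alpha)+d_*(\alpha')$. The unit $\theta(S\otimes S')=\theta(S)\otimes\theta(S')$ determines its two factors up to opposite rescalings. By minimality of $\alpha$ and $\alpha'$ it therefore determines $S\otimes S'$. So $\theta$ is injective for all three dilations, and Theorem 4.3 applies.
\end{proof}

\section{Optimality of the regularity conditions}

We show finally that Theorems 2.3 and 3.1 fail as soon as (2.2) is relaxed to a modulus of continuity with divergent integral. We also show that the order $t$ in the definition of stability cannot be increased. The first $E_0$-semigroup without units is due to Powers \cite{P87}. Ours is built on a quantum version of Blackwell's Markov chain with only instantaneous states \cite{Bl}.

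\begin{statement}{Theorem 5.1}
Let $\omega$ be a continuous, concave, nondecreasing function on $[0,\infty)$ with $\omega(0)=0$ and $\int_0^1\omega(t)t^{-3/2}\,dt=\infty$. Let $\chi$ be a positive function with $\chi(t)/t\to\infty$ as $t\to0+$.

\textup{(i)} There is an $E_0$-semigroup with no units which has unit vectors $\xi$, $\zeta$ such that
\[
1-p_\xi(t)=o(t),\qquad m_\xi(t)=O(\omega(t)),\qquad m_\zeta(t)=O(\chi(t)).
\]

\textup{(ii)} For the CCR flow of index $1$ there is a linear subspace whose unit vectors $\xi$ all satisfy $1-p_\xi(t)=O(t)$ and $m_\xi(t)=O(\omega(t))$, and there are rank one operators $f_1,f_2,\dots$ of trace zero, with range in this subspace, such that the matrix $\big(\lim_{t\to0+}t^{-1}C_t(f_j,f_k)\big)$ is the infinite identity matrix.
\end{statement}

For example, one may take $\omega(t)=\sqrt t/\log(1/t)$ near $0$. The divergence of the integral is used only in the following lemma, which says that one can switch from $0$ to $1$ infinitely often at a small total cost. We write $\tau_tu=u(\,\cdot+t)$, and $\|u\|_2$ for the norm of $L^2(0,\infty)$.

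\begin{statement}{Lemma 5.2}
There are numbers $1=\delta_0>\delta_1>\cdots>0$ with $\delta_n\le2^{-n}$, and continuous functions $u_n:[0,\infty)\to[0,1]$, $n\geq1$, with $u_n=0$ on $[0,\delta_n]$ and $u_n=1$ on $[\delta_{n-1},\infty)$, such that
\[
\omega_0(t)=\sum_n\|\tau_tu_n-u_n\|_2
\]
is both $O(\omega(t))$ and $o(\sqrt t)$.
\end{statement}

\begin{proof}
By concavity, $\omega(t)=at+\int\min(t,s)\,d\mu(s)$ for some $a\ge0$ and some positive measure $\mu$ on $(0,\infty)$. Since $\int_0^1\min(t,s)t^{-3/2}dt\le4\min(\sqrt s,1)$, we have $\int_{(0,1)}\sqrt s\,d\mu(s)=\infty$. Put $\beta_k=2^{-k/2}\mu([2^{-k},2^{1-k}))$ for $k\ge1$. Then
\[
\sum_k\beta_k=\infty,\qquad\sum_k\beta_k2^{k/2}\min(t,2^{-k})\le\omega(t).
\]
For each $n$ the series $\sum_k\min(\beta_k,1/n)$ diverges. So after decreasing the $\beta_k$ we can find integers $0=k_0<k_1<\cdots$ such that the $\beta_k$ with $k_{n-1}<k\le k_n$ are at most $1/n$ and have sum $1$. Since $\beta_k\to0$ and $\sum_k2^{k/2}\min(t,2^{-k})=O(\sqrt t)$, the second sum in the display is now $o(\sqrt t)$.

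Let $\psi_k$ be $0$ on $[0,2^{-k}]$, $1$ on $[2^{1-k},\infty)$, and linear in between. Then
\[
\|\tau_t\psi_k-\psi_k\|_2\le\min(t\|\psi_k'\|_2,\|1-\psi_k\|_2)\le\sqrt2\cdot2^{k/2}\min(t,2^{-k}).
\]
Take $\delta_n=2^{-k_n}$ and $u_n=\sum_{k_{n-1}<k\le k_n}\beta_k\psi_k$.
\end{proof}

\begin{proof}[Proof of Theorem 5.1(i)]
We begin with a two-level system. Let $e_0,e_1$ be the standard basis of $\C^2$ and let $b\ge1$. For a continuous $u:[0,\infty)\to[0,1]$ put
\[
L_1^u(s)=u(s)e_1e_0^*,\qquad L_2^u(s)=\sqrt b\,e_0e_1^*,\qquad K^u(s)=-\tfrac12\big(u(s)^2e_0e_0^*+b\,e_1e_1^*\big),
\]
and $R^u(t,s)=\exp\int_s^tK^u$. Let $\Gamma_t$ be the symmetric Fock space over $L^2([0,t];\C^2)$, with vacuum $\Omega$. We realize it as the $L^2$ space of finite sequences $s_1<\dots<s_k$ in $[0,t]$ with marks $j_i\in\{1,2\}$, so that concatenation gives $\Gamma_{s+t}=\Gamma_s\otimes\Gamma_t$. Define $V_t^u:\C^2\to\Gamma_t\otimes\C^2$ by letting the value of $V_t^u\eta$ at such a sequence be
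\[
R^u(t,s_k)L^u_{j_k}(s_k)R^u(s_k,s_{k-1})\cdots L^u_{j_1}(s_1)R^u(s_1,0)\eta .
\]
Then $V^u_{s+t}=(\one\otimes V_t^{\tau_su})V_s^u$. The partial trace $X(t)=\tr_{\Gamma_t}(V_t^uX(0)V_t^{v*})$ is the Dyson series for the equation
\[
X'=K^uX+XK^v+\sum_jL_j^uXL_j^{v*}.
\]
Hence $(\tr X)'=-\frac12(u-v)^2X_{00}$. In particular each $V_t^u$ is an isometry. If $X(0)=e_0e_0^*$, then $X(t)$ is diagonal with nonnegative entries, and so its trace decreases. Therefore
\[
1\ge\ip{V_t^ue_0}{V_t^ve_0}\ge1-\tfrac12\|u-v\|_2^2. \tag{5.3}
\]
If moreover $v=u$, then $X_{11}'=u^2X_{00}-bX_{11}$, so that
\[
X_{11}(t)\le\int_0^tu(s)^2e^{-b(t-s)}\,ds. \tag{5.4}
\]

The constant function $1$ gives a unital CP semigroup $P^b_t(x)=V_t^{1*}(\one\otimes x)V_t^1$. We dilate it as in \cite{BS}. Let $H^b\supseteq\C^2$ be the inductive limit of the spaces $\Gamma_r\otimes\C^2$ under the isometries $\one_{\Gamma_r}\otimes V_s^1$. The factorizations $\Gamma_{t+r}=\Gamma_t\otimes\Gamma_r$ identify $H^b$ with $\Gamma_t\otimes H^b$, and $\alpha^b_t(x)=\one\otimes x$ is a semigroup of unital endomorphisms which dilates $P^b$.

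To see that $\alpha^b$ is continuous, note that the isometries $U_t\eta=\Omega\otimes\eta$ satisfy $\alpha^b_t(x)U_t=U_tx$. For $\eta\in\Gamma_r\otimes\C^2$, the vectors $U_t\eta$ and $\eta$ are represented in $\Gamma_{r+t}\otimes\C^2$ by a translate of $\eta$ and by $(\one\otimes V_t^1)\eta$. Both tend to $\eta$ in $\Gamma_\infty\otimes\C^2$. So $U_t\to\one$ and $\alpha^b_t(x)\to x$ strongly.

Suppose $u$ is eventually equal to $1$. Then the image $\xi_i^u$ of $V_r^ue_i$ in $H^b$ is independent of $r$ for large $r$, and $\xi_0^1=e_0$. Write $V_t^ue_0=a_0\otimes e_0+a_1\otimes e_1$. The vectors $a_i$ are orthogonal, $\|a_i\|^2=X_{ii}(t)$, and in $\Gamma_t\otimes H^b$ we have
\[
\xi_0^u=a_0\otimes\xi_0^{\tau_tu}+a_1\otimes\xi_1^{\tau_tu}.
\]
Hence $p_{\xi_0^u}(t)\ge X_{00}(t)\,|\ip{\xi_0^{\tau_tu}}{\xi_0^u}|^2$, and (5.3) gives
\[
1-p_{\xi_0^u}(t)\le X_{11}(t)+\|\tau_tu-u\|_2^2. \tag{5.5}
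\]

We now form an infinite tensor product. Take $u_n$ and $\delta_n$ from Lemma 5.2, and choose $b_n$ so that
\[
b_n\ge2^n\delta_n^{-2},\qquad b_{n+1}\ge2b_n,\qquad\chi(t)\ge nt\quad\text{for }0<t\le1/b_n .
\]
Let $\tilde H=\bigotimes_n(H^{b_n},e_0)$, let $H=\bigotimes_n(\C^2,e_0)\subseteq\tilde H$, and let $\zeta=\bigotimes_ne_0$. By (5.4) with $u=1$,
\[
\|\alpha_{t*}^{b_n}(e_0e_0^*)-e_0e_0^*\|_1\le2\min(t,1/b_n). \tag{5.6}
\]
The operators $\rho\otimes\bigotimes_{n>k}e_0e_0^*$ are dense in the trace class of $\tilde H$. So by (5.6) the preduals of $\alpha_t^{b_1}\otimes\dots\otimes\alpha_t^{b_M}\otimes\mathrm{id}$ converge strongly as $M\to\infty$, uniformly in $t$. The limit defines a unital CP semigroup $\alpha$. It is multiplicative on operators which act on finitely many factors, and by normality it is an $E_0$-semigroup. It dilates the semigroup $P=\bigotimes_nP^{b_n}$ on $\B(H)$, defined by the same limit.

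We claim that $P$ has no stable vector. Let $\mathcal L_M$ be the (bounded) generator of the predual of $P^{b_1}\otimes\dots\otimes P^{b_M}\otimes\mathrm{id}$, and let $\rho$ be a rank one projection on $H$. If $\sigma$ is the reduced density matrix of $\rho$ on the $n$th factor, $n\leq M$, then that factor contributes
\[
(\sigma_{00}-|\sigma_{01}|^2)+b_n(\sigma_{11}-|\sigma_{01}|^2)\ge\sigma_{00}^2+\sigma_{11}^2\ge\tfrac12
\]
to $-\tr(\rho\,\mathcal L_M(\rho))$. So there is a constant $c_M$, independent of $\rho$, with
\[
\tr\big((e^{t\mathcal L_M}(\rho))^2\big)\le1-Mt+c_Mt^2,\qquad0\le t\le1 .
\]
By convexity this holds for all density operators $\rho$. For any unit vector $\eta\in H$, the operator $P_{t*}(\eta\eta^*)$ is the image of a density operator under $e^{t\mathcal L_M}$. Hence $p_\eta(t)^2\le1-Mt+c_Mt^2$ for every $M$, which proves the claim. By Theorem 4.3, $\alpha$ has no units.

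By (5.3), $\sum_n(1-\ip{\xi_0^{u_n}}{e_0})\le\frac12\sum_n\delta_{n-1}<\infty$, where the $n$th term is formed with $b=b_n$. So $\xi=\bigotimes_n\xi_0^{u_n}$ is a unit vector of $\tilde H$. Its survival probability is the product of those of its factors. From (5.4) and (5.5) we obtain
\[
1-p_\xi(t)\le\sum_{n:\ \delta_n<t}\frac1{b_n}+\omega_0(t)^2\le t^2+\omega_0(t)^2 .
\]
This is $o(t)$. It is also $O(\omega(t)^2)$, since $t=O(\omega(t))$ by concavity. The usual inequality $m_\xi\le2(1-p_\xi)^{1/2}$ between trace distance and fidelity gives $m_\xi(t)=O(\omega(t))$.

Finally, for $1/b_{n+1}<t\le1/b_n$, (5.6) gives $m_\zeta(t)\le2(nt+2/b_{n+1})\le2(n+2)t\le6\chi(t)$.
\end{proof}

\begin{proof}[Proof of Theorem 5.1(ii)]
Let $\Gamma$ and $\Gamma_t$ now denote the symmetric Fock spaces over $\mathfrak h=L^2(0,\infty)$ and $L^2(0,t)$. The CCR flow is $\alpha_t(x)=\one\otimes x$ on $\Gamma=\Gamma_t\otimes\Gamma$. The adjoints $T_t$ of the isometries $\eta\mapsto\Omega\otimes\eta$ form a subordinate unit. Label a pair of particles by their positions $s$ and $s+r$. This identifies the two-particle space with $L^2((0,\infty);\mathfrak h)$, where $T_t$ acts by $\Phi\mapsto\Phi(\,\cdot+t)$.

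Choose an orthonormal family $(h_{n,j})_{n,j\ge1}$ in $\mathfrak h$ with $h_{n,j}$ supported in $[\delta_{n+2}^2,\delta_{n+1}^2]$, and put
\[
\Phi_j(s)=\sum_{n\ge1}\sin\Big(\frac\pi2\big(u_{n+1}(s)-u_n(s)\big)\Big)h_{n,j}.
\]
On $[\delta_n,\delta_{n-1}]$ this equals $\cos(\frac\pi2u_n)h_{n,j}+\sin(\frac\pi2u_n)h_{n-1,j}$, where $h_{0,j}=0$. It vanishes for $s\ge1$. So for $0<s\le\delta_1$ the vectors $\Phi_1(s),\Phi_2(s),\dots$ are orthonormal and are supported in $[0,s^2]$. Also $\|T_t\Phi_j-\Phi_j\|\le\pi\omega_0(t)$.

Every unit vector $\Phi$ in the linear span of the $\Phi_j$ is a bounded function, so $1-\|T_t\Phi\|^2=O(t)$. Hence $N(\Phi)<\infty$, and (2.7) gives the required bounds on $1-p_\Phi$ and $m_\Phi$.

Put $f_j=\Phi_j\Omega^*$. Since $\alpha_t(\Omega\Omega^*)$ is the projection onto $\Gamma_t\otimes\Omega$,
\[
C_t(f_j,f_k)=\int_0^t\int_0^{t-s}\Phi_j(s)(r)\,\overline{\Phi_k(s)(r)}\,dr\,ds .
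\]
The inner integral is bounded by $1$. For $t\le\delta_1$ and $s\le t-t^2$ it equals $\ip{\Phi_j(s)}{\Phi_k(s)}$. Thus $t^{-1}C_t(f_j,f_k)$ tends to $1$ if $j=k$, and to $0$ otherwise.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} S. Alazzawi and B. Baumgartner, \emph{Generalized Kraus operators and generators of quantum dynamical semigroups}, arXiv:1306.4531.

\bibitem{A89} W. Arveson, \emph{An addition formula for the index of semigroups of endomorphisms of $B(H)$}, Pacific J. Math. \textbf{137} (1989), 19--36.

\bibitem{A97} W. Arveson, \emph{The index of a quantum dynamical semigroup}, J. Funct. Anal. \textbf{146} (1997), 557--588; arXiv:funct-an/9705005.

\bibitem{A99} W. Arveson, \emph{On the index and dilations of completely positive semigroups}, Internat. J. Math. \textbf{10} (1999), 791--823; arXiv:funct-an/9705006.

\bibitem{Abook} W. Arveson, \emph{Noncommutative Dynamics and $E$-Semigroups}, Springer, 2003.

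\bibitem{B96} B. V. R. Bhat, \emph{An index theory for quantum dynamical semigroups}, Trans. Amer. Math. Soc. \textbf{348} (1996), 561--583.

\bibitem{B01} B. V. R. Bhat, \emph{Cocycles of CCR flows}, Mem. Amer. Math. Soc. \textbf{149} (2001), no. 709.

\bibitem{BM} B. V. R. Bhat and M. Mukherjee, \emph{Inclusion systems and amalgamated products of product systems}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{13} (2010), 1--26.

\bibitem{BS} B. V. R. Bhat and M. Skeide, \emph{Tensor product systems of Hilbert modules and dilations of completely positive semigroups}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{3} (2000), 519--575.

\bibitem{Bl} D. Blackwell, \emph{Another countable Markov process with only instantaneous states}, Ann. Math. Statist. \textbf{29} (1958), 313--316.

\bibitem{BB} P. L. Butzer and H. Berens, \emph{Semi-Groups of Operators and Approximation}, Springer, 1967.

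\bibitem{Chung} K. L. Chung, \emph{Markov Chains with Stationary Transition Probabilities}, 2nd ed., Springer, 1967.

\bibitem{Dav} E. B. Davies, \emph{Generators of dynamical semigroups}, J. Funct. Anal. \textbf{34} (1979), 421--432.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{GS} D. Goswami and K. B. Sinha, \emph{Stochastic dilation of symmetric completely positive semigroups}, arXiv:math-ph/0201005.

\bibitem{Hol} A. S. Holevo, \emph{Excessive maps, ``arrival times'' and perturbation of dynamical semigroups}, Izv. Math. \textbf{59} (1995), 1311--1325.

\bibitem{Mar} D. Markiewicz, \emph{On the product system of a completely positive semigroup}, J. Funct. Anal. \textbf{200} (2003), 237--280.

\bibitem{P87} R. T. Powers, \emph{A non spatial continuous semigroup of $*$-endomorphisms of $\mathfrak B(\mathfrak H)$}, Publ. Res. Inst. Math. Sci. \textbf{23} (1987), 1053--1069.

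\bibitem{P03} R. T. Powers, \emph{Continuous spatial semigroups of completely positive maps of $\mathfrak B(\mathfrak H)$}, New York J. Math. \textbf{9} (2003), 165--269.

\bibitem{PP} R. T. Powers and G. Price, \emph{Continuous spatial semigroups of $*$-endomorphisms of $\mathfrak B(\mathfrak H)$}, Trans. Amer. Math. Soc. \textbf{321} (1990), 347--361.

\bibitem{Sh} O. M. Shalit, \emph{E-dilation of strongly commuting CP-semigroups (the nonunital case)}, arXiv:0711.2885.

\bibitem{SHW} I. Siemon, A. S. Holevo and R. F. Werner, \emph{Unbounded generators of dynamical semigroups}, arXiv:1707.02266.

\end{thebibliography}

\end{document}
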